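\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mU}{\mathcal{U}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}

\title[Unbalanced Furstenberg--S\'ark\"ozy theorem over finite fields]{Unbalanced Furstenberg--S\'ark\"ozy theorem and bounds below the square root over finite fields}
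\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackelsberg and Bergelson proved, in every characteristic, that if $P(0)=0$ and no two elements of $A\subseteq\F_q$ differ by a value of the polynomial $P$, then $|A|=O(q^{1/2})$. We improve this theorem in two ways.

First, for every polynomial and every finite field, the same bound holds when the values of $P$ are avoided only by the differences between $A$ and a set of size $q^\eps$, apart from a coset obstruction. Moreover, if $A$ has density $\delta\ge q^{-1/2+\eps}$, then the second set has $O(\log(2/\delta))$ elements, where the earlier bound was $O(1/\delta)$. Both estimates are sharp. They determine the range of exponents in which the asymmetric Furstenberg--S\'ark\"ozy theorem holds. The proof rests on a linear disjointness theorem for translates of polynomial maps with arbitrary wild ramification.

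Second, over prime fields we lower the exponent from $1/2$ to $2/5$ for every cubic polynomial that is not a pure cube up to affine changes of variable, and for Dickson polynomials of odd prime power degree.
\end{abstract}

\section{Introduction}

This paper is about subsets of a finite field whose differences miss the values of a polynomial. Bergelson, Leibman and McCutcheon \cite{blm} showed that such sets have density tending to zero when the polynomial has no constant term, in analogy with the theorem of Furstenberg and S\'ark\"ozy for the integers. Power savings in fixed characteristic were obtained by Green \cite{green} and by Li and Sauermann \cite{ls}. Ackelsberg and Bergelson \cite{ab} then reached the bound $O(q^{1/2})$ with no restriction on the characteristic. Because of subfields, the exponent $1/2$ cannot be lowered for all polynomials and all fields at once. There is still room to weaken the hypothesis for every polynomial, and to strengthen the conclusion for some:
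\begin{itemize}
\item The bound $O(q^{1/2})$ holds as soon as $q^\eps$ elements of the set take part in no polynomial difference, provided the set lies in one coset of a certain subgroup of bounded index.
\item The asymmetric form of the theorem, known from \cite{ab} for sets of sizes $q^\alpha$ and $q^\beta$ with $\alpha+\beta>1$, holds whenever $\max(\alpha,\beta)>1/2$ and $\min(\alpha,\beta)>0$. This range is optimal.
\item For a cubic polynomial with two distinct critical points, a subset of $\F_p$ with no polynomial difference has $O(p^{2/5})$ elements.
\end{itemize}

\subsection{Notation}
Throughout, $q$ is a power of a prime $p$. Both $X\ll Y$ and $X=O(Y)$ mean that $|X|\le CY$, where $C$ depends only on the parameters shown as subscripts. No constant depends on $p$. An \emph{additive} polynomial is one of the form $\sum_j c_jx^{p^j}$. We write $(x)_j=x(x-1)\cdots(x-j+1)$.

\subsection{The Furstenberg--S\'ark\"ozy theorem over finite fields}
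A nonconstant $P\in\F_q[x]$ can be written in exactly one way as
\begin{equation}\label{eq:rep}
P(x)=a_0+\sum_i\eta_i(x^{s_i}),
\end{equation}
where the $\eta_i$ are nonzero additive polynomials and the $s_i$ are distinct positive integers prime to $p$.

\begin{definition}
Put $H_P=\sum_i\eta_i(\F_q)$ and $h_P=[\F_q:H_P]$. A pair $(A,B)$ of subsets of $\F_q$ is \emph{$P$-free} if there are no distinct $a\in A$ and $b\in B$ with $b-a\in P(\F_q)$. A set $A$ is $P$-free if $(A,A)$ is.
\end{definition}

The values of $P$ lie in $a_0+H_P$, so $h_P\le\deg P$. If $\deg P<p$, then $H_P=\F_q$. For $P\in\F_p[x]$, the group $H_P$ is the image of the \emph{additive core} introduced in \cite{ab}.

\begin{theorem}[{\cite[Theorems 1.3, 1.12 and 1.17, Corollary 3.3]{ab}}]\label{thm:ab}
Let $P\in\F_p[x]$ have degree $d\ge1$.
\begin{enumerate}[(1)]
\item If $a_0\in H_P$, then every $P$-free set $A\subseteq\F_q$ satisfies $|A|\ll_d q^{1/2}$.
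\item If $H_P=\F_q$, then for all $A,B\subseteq\F_q$,
\[
|\{(a,x)\in A\times\F_q: a+P(x)\in B\}|=|A||B|+O_d\big(\sqrt{q|A||B|}\big).
\]
\end{enumerate}
\end{theorem}

It is also shown in \cite{ab} that the conditions on $H_P$ are necessary. Our main result is the following.

\begin{theorem}\label{thm:main}
For each $d\in\N$ there is $C=C(d)$ with the following property. Let $P\in\F_q[x]$ have degree $d$, and let $(A,B)$ be a $P$-free pair of nonempty sets with $B-A\subseteq a_0+H_P$. Then for every $r\in\N$,
\[
|A|\le\Big(\frac{Cr}{|B|}\Big)^{r}q+C^rq^{1/2}.
\]
\end{theorem}

The coset hypothesis only discards differences that cannot be values of $P$, and it is vacuous when $H_P=\F_q$. Theorem \ref{thm:ab}(1) follows by passing to the most popular coset of $H_P$ and taking $B=A$ and $r=1$. Larger values of $r$ give the improvement.

\begin{corollary}\label{cor:main}
Let $P,A,B$ be as in Theorem \ref{thm:main}, and let $\eps>0$.
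\begin{enumerate}[(1)]
\item If $|B|\ge q^\eps$, then $|A|\ll_{d,\eps}q^{1/2}$.
\item If $|A|=\delta q\ge q^{1/2+\eps}$, then $|B|\ll_{d,\eps}\log(2/\delta)$.
\end{enumerate}
\end{corollary}

Suppose, for instance, that $P(0)=0$ and that $A$ lies in a coset of $H_P$. Call $b\in A$ \emph{isolated} if it is not of the form $a+P(x)$ with $a\in A\setminus\{b\}$. Theorem \ref{thm:ab}(1) says that a set of size much larger than $q^{1/2}$ has one element that is not isolated, and the estimates of \cite{ab} allow $O(1/\delta)$ isolated elements. Corollary \ref{cor:main} allows fewer than $q^\eps$ once $|A|$ exceeds a suitable multiple of $q^{1/2}$, and only $O(\log(2/\delta))$ once $|A|\ge q^{1/2+\eps}$.

\begin{remark}
Part (1) is sharp in every characteristic. Part (2) is sharp for every polynomial with $H_P=\F_q$ that is not a permutation. See Proposition \ref{prop:sharp}.
\end{remark}

The analytic input is a bound for all even moments of translates of the function
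\[
\Delta_P(t)=|\{x\in\F_q:P(x)=t\}|-h_P\mathbf{1}_{a_0+H_P}(t).
\]

\begin{theorem}\label{thm:moment}
For each $d\in\N$ there is $C=C(d)$ such that, for all $P\in\F_q[x]$ of degree $d$, all $B\subseteq\F_q$ and all $r\in\N$,
\[
\sum_{a\in\F_q}\Big|\sum_{b\in B}\Delta_P(b-a)\Big|^{2r}\le(Cr|B|)^rq+C^r|B|^{2r}q^{1/2}.
\]
\end{theorem}

For a multiplicative character in place of $\Delta_P$, estimates of this kind go back to Davenport and Erd\H{o}s \cite{de}. Their use for unbalanced sets is due to Karatsuba \cite{karatsuba}, whose argument gives Theorem \ref{thm:main} for monomials. See \cite{fkm,xi} for related estimates for trace functions. For a general polynomial one must show that the equations $P(x_i)=t+b_i$ behave independently. When the degree is small compared with $p$, Kurlberg \cite{kurlberg} did this by separating their branch points.

In the low characteristic setting of \cite{ab}, there may be no finite branch points at all. An example is $x^{p^2}+x^{2p}-x$, which has $H_P=\F_q$ and constant derivative. The new step, Proposition \ref{prop:disjoint}, shows that the additive core is the only obstruction to independence, however wild the ramification. This does not follow from the Fourier estimates of \cite{ab}, and it is false for general curves.

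\begin{example}
Let $p$ be odd and let $S=\{t\in\F_q:\Tr(t^2)=1\}$, the set of $t$-coordinates of an Artin--Schreier curve. The sum of any nontrivial additive character over $S$ is $O(q^{1/2})$. Let $B$ be any totally isotropic subspace for the form $\Tr(t^2)$, and let $A=\{a\in B^\perp:\Tr(a^2)\ne1\}$. Then $B-A$ misses $S$, although $|A||B|\ge q/3$.
\end{example}

\subsection{Asymmetric Furstenberg--S\'ark\"ozy theorem over finite fields}
Theorem \ref{thm:ab}(2) is an asymptotic formula only when $|A||B|/q\to\infty$. The moment bound extends it to very unbalanced sets.

\begin{theorem}\label{thm:count}
Let $0<\eps\le1/2$, let $P\in\F_q[x]$ have degree $d\ge1$, and suppose $B-A\subseteq a_0+H_P$. If one of $A,B$ has at least $q^{1/2+\eps}$ elements and the other has at least $q^\eps$, then
\[
|\{(a,x)\in A\times\F_q:a+P(x)\in B\}|=h_P|A||B|\big(1+O_{d,\eps}(q^{-\eps^2/4})\big).
\]
\end{theorem}

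In particular, this holds for all sets of these sizes exactly for the class of polynomials described in \cite[Theorem 1.17]{ab}.

\subsection{Bounds below the square root}
Over $\F_p$ there are no subfields, and one expects much smaller $P$-free sets. For quadratic polynomials, Hanson and Petridis \cite{hp} improved the constant in the square root bound, and a recent theorem of Cochrane \cite{cochrane} gives $O(p^{2/5})$. We obtain the same exponent for polynomials of higher degree. The Dickson polynomial $\mathscr{D}_d(x,\kappa)$ is defined by $\mathscr{D}_d(y+\kappa/y,\kappa)=y^d+(\kappa/y)^d$.

\begin{theorem}\label{thm:dickson}
Let $d$ be a power of an odd prime, and let $P(x)=c\,\mathscr{D}_d(x+x_0,\kappa)+c'\in\F_p[x]$, where $c,c',x_0,\kappa\in\F_p$ and $c\kappa\ne0$. Then every $P$-free set $A\subseteq\F_p$ satisfies $|A|\ll p^{2/5}$, with an absolute implied constant.
\end{theorem}

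We have $\mathscr{D}_3(x,\kappa)=x^3-3\kappa x$, and $x^3$ permutes $\F_p$ when $p\equiv2\pmod3$. This gives the following.

\begin{corollary}
Let $P\in\F_p[x]$ be a cubic. Every $P$-free subset of $\F_p$ has $O(p^{2/5})$ elements, except possibly when $p\equiv1\pmod3$ and $P(x)=c(x+x_0)^3+c'$.
\end{corollary}

The proof follows Cochrane's strategy. What has to be added is the passage from the linear argument $a+b$ of the quadratic character to a quadratic argument, for which the closed formulas used in \cite{cochrane} are not available.

\begin{remark}
Two natural strengthenings are not proved here. We do not know whether $|B|\ge C\log q$ already forces $|A|\ll_d q^{1/2}$ in Theorem \ref{thm:main}. We also do not lower the exponent $1/2$ for pure cubes, for general polynomials of degree at least four, or over fields that are not prime.
\end{remark}

\subsection{Outline of the paper}
Section \ref{sec:core} splits off the additive core, and Section \ref{sec:disjoint} proves linear disjointness for what remains. Theorem \ref{thm:moment} is proved in Section \ref{sec:moment}. Its combinatorial consequences and their sharpness occupy Section \ref{sec:unbalanced}. Section \ref{sec:dickson}, which is independent of the others, proves Theorem \ref{thm:dickson}.

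\section{Additive core of polynomials over $\F_q$}\label{sec:core}

Say that a nonconstant $P\in\Fb[x]$ has \emph{trivial core} if it cannot be written as $c+\lambda\circ Q$ with $c\in\Fb$, $Q\in\Fb[x]$ and $\lambda\in\Fb[x]$ additive of degree greater than one. Taking $\lambda=x^p$ shows that such a polynomial has $P'\ne0$. The next lemma is a version of \cite[Lemma 1.9]{ab} with general coefficients, and it uses Ore's division algorithm \cite{ore}.

\begin{lemma}\label{lem:core}
Every nonconstant $P\in\F_q[x]$ can be written as $P=a_0+\eta\circ P_0$, where $\eta\in\F_q[x]$ is additive, $\eta(\F_q)=H_P$, and $P_0\in\F_q[x]$ has trivial core.
\end{lemma}

\begin{proof}
In the notation of \eqref{eq:rep}, consider all sums $\sum_i\eta_i\circ\zeta_i$ with $\zeta_i\in\F_q[x]$ additive. Let $\eta=\sum_i\eta_i\circ\zeta_i$ be a nonzero one of least degree. Every element of $\F_q$ is a $p$th power, so the leading term of any additive polynomial of degree at least $\deg\eta$ can be cancelled by some $\eta(cx^{p^j})$. By minimality, $\eta_i=\eta\circ\theta_i$ with $\theta_i\in\F_q[x]$ additive. It follows that $\eta(\F_q)=H_P$ and that $\sum_i\theta_i\circ\zeta_i=x$.

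Put $P_0=\sum_i\theta_i(x^{s_i})$, and suppose $P_0=c+\lambda\circ Q$ with $\lambda$ additive. Write $Q$ in the form \eqref{eq:rep} over $\Fb$. Uniqueness of this form gives $\theta_i=\lambda\circ\theta_i'$ with $\theta_i'$ additive. Then $x=\lambda\circ\sum_i\theta_i'\circ\zeta_i$, so $\deg\lambda=1$.
\end{proof}

\section{Linear disjointness of translates}\label{sec:disjoint}

Let $F=\Fb(t)$. All extensions below are finite and lie in a fixed separable closure of $F$. We call $L/F$ \emph{unramified} if it is unramified at every place other than $t=\infty$. We call it \emph{additive} if $L=\Fb(z)$ with $t=c+\lambda(z)$ and $\lambda$ additive. An additive extension is Galois, and its group is an abelian $p$-group. The trivial extension counts as additive.

\begin{lemma}\label{lem:additive}
Suppose $t=Q(z)$ with $Q$ a polynomial, and $\Fb(z)/F$ is Galois and unramified. Then $Q-Q(0)$ is additive.
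\end{lemma}

\begin{proof}
The Galois group fixes the pole of $z$, so it acts on $z$ by affine maps. A nonidentity element has no finite fixed point, and so is a translation. These translations form a group $V\le\Fb$ of order $\deg Q$ on which $Q-Q(0)$ vanishes. Hence $Q-Q(0)$ is a scalar multiple of the additive polynomial $\prod_{v\in V}(z-v)$.
\end{proof}

For $b\in\Fb$, extend the automorphism $t\mapsto t+b$ to the separable closure. If $L/F$ is Galois, its image $L^b$ does not depend on the chosen extension. This defines an action of $(\Fb,+)$ on Galois extensions of $F$.

\begin{lemma}\label{lem:stab}
Let $L/F$ be Galois, unramified and not additive. The number of $b$ with $L^b=L$ is bounded in terms of $[L:F]$ and the genus $g$ of $L$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the group of $\Fb$-automorphisms $\gamma$ of $L$ with $\gamma(t)-t\in\Fb$. The homomorphism $\gamma\mapsto\gamma(t)-t$ maps $\Gamma$ onto the stabilizer of $L$. The group $\Gamma$ permutes the set $\Sigma$ of poles of $t$, and $1\le|\Sigma|\le[L:F]$. It therefore suffices to bound the image of the subgroup $\Gamma_0$ that fixes $\Sigma$ pointwise.

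If $g\ge2$, then $L$ has $O(g^4)$ automorphisms over $\Fb$, in any characteristic, by a theorem of Stichtenoth \cite{stichtenoth}. If $g=1$, at most $24$ automorphisms fix a given point. Now let $g=0$. If $|\Sigma|\ge3$, then $\Gamma_0$ is trivial. If $|\Sigma|=2$, then $t$ is a Laurent polynomial in a coordinate $z$ on which $\Gamma_0$ acts by dilations. These preserve the constant coefficient, so the image of $\Gamma_0$ is zero. Finally, $|\Sigma|=1$ would make $L$ additive by Lemma \ref{lem:additive}.
\end{proof}

\begin{proposition}\label{prop:disjoint}
Let $P\in\Fb[x]$ have degree $d$ and trivial core, and let $L_b$ be the splitting field of $P(X)-t-b$ over $F$. There is a set $E=-E\subseteq\Fb$ with $|E|\ll_d1$ and the following property. If $b_0-b_i\notin E$ for $1\le i\le m$, then $P(X)-t-b_0$ is irreducible over the compositum $L_{b_1}\cdots L_{b_m}$.
\end{proposition}

\begin{proof}
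Note that $L_b=(L_0)^b$. Let $E_1$ be the set of differences of two critical values of $P$. Let $E_2$ be the set of $b$ such that $L_0\cap L_b$ contains a Galois extension of $F$ that is unramified and not additive. Put $E=E_1\cup E_2\cup(-E_2)$.

Clearly $|E_1|\le d^2$. The field $L_0$ has degree at most $d!$ over $F$. It is the function field of a component of the curve $P(x_1)=\dots=P(x_d)$, so by B\'ezout's theorem its genus is $O_d(1)$. The same is then true of its subextensions, of which there are $O_d(1)$. If $b\in E_2$, then $K_1=K_2^b$ for two Galois subextensions $K_1,K_2$ of $L_0$, with $K_1$ unramified and not additive. For fixed $K_1,K_2$, these $b$ form a coset of the stabilizer of $K_1$. So $|E_2|\ll_d1$ by Lemma \ref{lem:stab}.

Translating $t$, we may assume $b_0=0$. Let $M=L_{b_1}\cdots L_{b_m}$, and suppose that $P(X)-t$ is reducible over $M$. We will show that some $b_i$ lies in $E$.

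Let $P(x)=t$. Since $M/F$ is Galois, $F(x)\cap M\ne F$. Choose a minimal field strictly containing $F$ in this intersection. By L\"uroth's theorem, and because $t$ has a single pole in $F(x)$, this field is $\Fb(y)$, where $y$ is a polynomial in $x$ and $t=P_1(y)$ for a polynomial $P_1$. Its Galois closure $L'$ lies in $L_0\cap M$. By minimality, $G=\Gal(L'/F)$ acts faithfully and primitively on the roots of $P_1(Y)-t$.

If $L'$ is ramified at $t=\beta\in\Fb$, then so are $L_0$ and some $L_{b_i}$. Thus $\beta$ and $\beta+b_i$ are critical values, and $b_i\in E_1$. From now on, suppose that $L'$ is unramified. Let $W$ be a minimal normal subgroup of $G$, let $Z$ be its centralizer in $G$, and let $L''\subseteq L'$ be the fixed field of $Z$. It is Galois and unramified over $F$. The next two claims show that some $b_i$ lies in $E_2$.

\medskip
\underline{Claim 1}: $L''\subseteq L_{b_i}$ for some $i\ge1$.

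Let $\pi:\Gal(M/F)\to G$ be restriction, and let $N_i=\Gal(M/L_{b_i})$. These are normal subgroups with trivial intersection. If the claim fails, then no $\pi(N_i)$ centralizes $W$. So $[\pi(N_i),W]$ is a nontrivial normal subgroup of $G$ inside $W$, and it must equal $W$. Define $W_0=\pi^{-1}(W)$ and $W_i=[N_i,W_{i-1}]$. By induction, $\pi(W_i)=W$ and $W_i\subseteq N_1\cap\dots\cap N_i$. This is impossible for $i=m$.

\medskip
\underline{Claim 2}: $L''$ is not additive.

Suppose it is, say $L''=\Fb(z)$ with $t=c+\lambda(z)$. Then $G/Z$ is an abelian $p$-group. By minimality, $W$ either lies in $Z$ or embeds in $G/Z$, so it is abelian. It is therefore an elementary abelian $\ell$-group for some prime $\ell$. A nontrivial normal subgroup of a primitive group is transitive, and a transitive abelian group is its own centralizer. Hence $Z=W$.

Now $L'/\Fb(z)$ is a nontrivial extension with group $W$, ramified only at $z=\infty$. By the Riemann--Hurwitz formula it cannot be tame, so $\ell=p$. Thus $G$ is a primitive $p$-group, and so it has order $p$. This means that $\Fb(y)=L'$ is Galois of degree $p$ over $F$. By Lemma \ref{lem:additive}, $P_1-P_1(0)$ is additive of degree $p$, contrary to the assumption that $P$ has trivial core.
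\end{proof}

\section{Moment bound}\label{sec:moment}

We use the Hasse--Weil bound: a smooth, projective, geometrically irreducible curve of genus $g$ over $\F_q$ has $q+1+\theta$ rational points, with $|\theta|\le2gq^{1/2}$.

\begin{lemma}\label{lem:corr}
Let $P\in\F_q[x]$ have degree $d$ and trivial core, let $\nu(t)=|\{x\in\F_q:P(x)=t\}|$, and let $E$ be as in Proposition \ref{prop:disjoint}. If $b_0,\dots,b_m\in\F_q$ and $b_0-b_i\notin E$ for $1\le i\le m$, then
\[
\Big|\sum_{t\in\F_q}\prod_{i=0}^m\big(\nu(t+b_i)-1\big)\Big|\le C(d)^{m+1}q^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $U$ be the affine line with the points $t$ removed at which some $t+b_i$ is a critical value. At most $(m+1)d$ points are removed, and their contribution is acceptable. Expand the product over $i\ge1$. The remaining sum becomes a signed sum, over $I\subseteq\{1,\dots,m\}$, of the quantities $|Y_I'(\F_q)|-|Y_I(\F_q)|$. Here $Y_I$ is the curve over $U$ defined by $P(x_i)=t+b_i$ for $i\in I$, and $Y_I'$ is obtained by adding the equation $P(x_0)=t+b_0$.

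Both curves are finite \'etale over $U$, so their geometric components are smooth and disjoint. The function field of a component of $Y_I$ embeds over $F$ in $L_{b_1}\cdots L_{b_m}$. By Proposition \ref{prop:disjoint}, the preimage of that component in $Y_I'$ is irreducible. This gives a bijection between the geometric components of the two curves that commutes with Frobenius. In particular, they have the same number of components defined over $\F_q$, and their other components have no rational points.

By B\'ezout's theorem, each curve has at most $d^{m+1}$ components, each of degree at most $d^{m+1}$ and hence of genus at most $d^{2m+2}$. Each component omits at most $((m+1)d+1)d^{m+1}$ points of its smooth projective model. When we apply the Hasse--Weil bound, the main terms cancel and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moment}]
Write $P=a_0+\eta\circ P_0$ as in Lemma \ref{lem:core}. Let $\Delta_0(t)$ be the number of solutions of $P_0(x)=t$ in $\F_q$, minus one. We first prove the bound for $\Delta_0$. The moment equals
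\[
\sum_{b_1,\dots,b_{2r}\in B}\ \sum_{t\in\F_q}\prod_{i=1}^{2r}\Delta_0(t+b_i).
\]
Given a tuple, join distinct indices $i,j$ when $b_i-b_j\in E$, where $E$ is the set attached to $P_0$. If the resulting graph has an isolated vertex, then the inner sum is at most $C^{2r}q^{1/2}$ in absolute value, by Lemma \ref{lem:corr}.

Otherwise, properly $2$-color a spanning forest and enlarge the smaller color class to $r$ vertices. Every other vertex has a neighbor in this set. So there are at most
\[
\binom{2r}{r}|B|^r(r|E|)^r\le(4r|E||B|)^r
\]
such tuples, and each contributes at most $d^{2r}q$. This proves the bound for $\Delta_0$.

The kernel of $\eta$ on $\F_q$ has $h_P$ elements, so $\Delta_P(t)=\sum_{y:\,a_0+\eta(y)=t}\Delta_0(y)$. Fix a coset $u+H_P$, and let $B_u=\{y\in\F_q:a_0+u+\eta(y)\in B\}$. Then $|B_u|\le d|B|$, and for $z\in\F_q$,
\[
\sum_{b\in B}\Delta_P(b-u-\eta(z))=\sum_{y\in B_u}\Delta_0(y-z).
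\]
Apply the bound for $\Delta_0$ to $B_u$, and sum over the at most $d$ cosets.
\end{proof}

\section{An unbalanced Furstenberg--S\'ark\"ozy theorem}\label{sec:unbalanced}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $|B|<2d$, the statement is trivial with $C\ge2d$. Otherwise, let $a\in A$. For every $b\in B\setminus\{a\}$ we have $\Delta_P(b-a)=-h_P$, and $\Delta_P(0)\le d-1$. Therefore
\[
\sum_{b\in B}\Delta_P(b-a)\le d-|B|\le-|B|/2.
\]
So $|A|(|B|/2)^{2r}$ is at most the moment bounded in Theorem \ref{thm:moment}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
For (1), take $r=\lceil1/(2\eps)\rceil$. For (2), we may assume that $C\ge2$ and that $q$ is large in terms of $d$ and $\eps$. Put $\theta=\eps/(2\log C)$ and $r=\lceil\theta\log(2/\delta)\rceil$. Since $2/\delta\le q$, we have $C^r\le Cq^{\eps/2}\le q^\eps/2$, so $C^rq^{1/2}\le|A|/2$. Theorem \ref{thm:main} now gives $\delta/2\le(Cr/|B|)^r$. Hence
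\[
|B|\le Cr(2/\delta)^{1/r}\le Cr\exp(1/\theta)\ll_{d,\eps}\log(2/\delta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Replacing $(A,B)$ by $(-B,-A)$ if necessary, assume $|A|\ge q^{1/2+\eps}$ and $|B|\ge q^\eps$. The count differs from $h_P|A||B|$ by $\sum_{a\in A}\sum_{b\in B}\Delta_P(b-a)$. By H\"older's inequality and Theorem \ref{thm:moment}, this sum is
\[
\ll_{d,r}|A||B|\bigg(|B|^{-1/2}\Big(\frac q{|A|}\Big)^{1/(2r)}+\Big(\frac{q^{1/2}}{|A|}\Big)^{1/(2r)}\bigg).
\]
For $r=\lceil1/\eps\rceil$, the two terms in parentheses are at most $q^{-\eps/4}$ and $q^{-\eps^2/4}$.
\end{proof}

The first construction below is the standard subfield example; compare \cite[Proposition 4.1]{ab}.

\begin{proposition}\label{prop:sharp}
\leavevmode
\begin{enumerate}[(1)]
\item Let $q$ be a square, let $d>1$ divide $\sqrt q+1$, and let $P=x^d$. There is a $P$-free pair with $|A|=|B|=\sqrt q$.
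\item Let $P\in\F_q[x]$ have degree $d\ge1$ and not permute $\F_q$. For $1\le m\le q/(4d)$, there is a $P$-free pair with $|B|=m$ and $|A|\ge(4d)^{-m}q$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Every element of $\F_{\sqrt q}$ is a $d$th power in $\F_q$. Take $A=B=g\F_{\sqrt q}$, where $g$ is not a $d$th power.

(2) By a theorem of Wan \cite{wan}, the set $S=\F_q\setminus P(\F_q)$ has at least $(q-1)/d\ge q/(2d)$ elements. Choose $B$ uniformly among the subsets of size $m$, and put $A=\{a:B\subseteq a+S\}$. Since $m\le|S|/2$, the expected size of $A$ is at least $q(|S|/2q)^m\ge(4d)^{-m}q$.
\end{proof}

\section{Power saving below the square root for Dickson polynomials}\label{sec:dickson}

We deduce Theorem \ref{thm:dickson} from the following statement. Its analogue for linear $R$ is Cochrane's theorem \cite{cochrane}.

\begin{proposition}\label{prop:quadratic}
Let $p$ be a sufficiently large prime, and let $R\in\F_p[x]$ be a monic quadratic with distinct roots. If $R(a+b)^{(p-1)/2}$ takes one and the same nonzero value for all $a\in A$ and $b\in B$, where $A,B\subseteq\F_p$, then $\min(|A|,|B|)<40p^{2/5}$.
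\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:dickson} assuming Proposition \ref{prop:quadratic}]
We may assume $p$ is large. Let $s\in\F_p$, and let $z$ be a root of $z^2-sz+\kappa^d$. If $z=y^d$ with $y+\kappa/y\in\F_p$, then $s$ is a value of $\mathscr{D}_d(\cdot,\kappa)$. Such a $y$ exists in each of three cases.
\begin{itemize}
\item If $s^2=4\kappa^d$, take $y=z/\kappa^{(d-1)/2}$.
\item If $s^2-4\kappa^d$ is a nonzero square and $\gcd(d,p-1)=1$, take a $d$th root of $z$ in $\F_p$.
\item If $s^2-4\kappa^d$ is not a square and $\gcd(d,p+1)=1$, choose $y_0\in\F_{p^2}$ of norm $\kappa$. Then $z/y_0^d$ has norm one, so it equals $w^d$ for some $w$ of norm one. Take $y=y_0w$.
\end{itemize}
Since $d$ is a power of an odd prime, at least one of the two coprimality conditions holds. Hence, with $R(t)=(t-c')^2-4c^2\kappa^d$, the function $R(t)^{(p-1)/2}$ is constant and nonzero on $\F_p\setminus P(\F_p)$. Split a $P$-free set into two nearly equal parts $A_1,A_2$, and apply the proposition to $-A_1$ and $A_2$.
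\end{proof}

The plan for Proposition \ref{prop:quadratic} is that of \cite{cochrane}. The set $A$ forces a relation among certain rational functions on $B^2$. We replace it by a relation of low degree, and we rule that one out with a Wronskian.

Suppose the proposition fails. Passing to subsets, assume $|A|=|B|=n$, and set
\[
n=\lceil40p^{2/5}\rceil,\qquad J=\lceil8p/n\rceil,\qquad e=\lceil128J/n\rceil,\qquad M=\lfloor n/5\rfloor.
\]
Thus $e$, $M$ and $J$ have orders $p^{1/5}$, $p^{2/5}$ and $p^{3/5}$. We use without comment the inequalities this implies for large $p$.

\subsection{A space of rational functions}
Let $T,u,v$ be indeterminates, let $\partial=\partial/\partial T$, and put
\[
\tau=\frac{p-1}2,\qquad\sigma=\frac{p+1}2,\qquad D=R(T+u)R(T+v).
\]
Define $\nabla\Psi=D^{-\sigma}\partial(D^\sigma\Psi)$ and $W_j=\nabla^j1$. Then $D^jW_j$ is a polynomial of degree at most $3j$ in $T$. Also $\nabla(QD^\tau)=(\partial Q)D^\tau$, because $\sigma+\tau=p$. We say that a function \emph{vanishes on $B^2$} if it becomes zero in $\Fb(T)$ under every substitution $(u,v)\in B^2$.

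Over $\Fb$, the polynomial $D$ is a product of four distinct linear factors. Each such factor $\lambda$ has $\partial\lambda=1$, so
\begin{equation}\label{eq:ord}
\ord_\lambda\nabla\Psi=\ord_\lambda\Psi-1\qquad\text{whenever }0<\sigma+\ord_\lambda\Psi<p.
\end{equation}
In particular, $\ord_\lambda W_j=-j$ for $j\le\sigma$.

For $e'\ge1$ and $J'\le\sigma$, let $\mU(e',J')$ be the $\Fb(T)$-span of the functions $u^iv^lW_j$ with $i+l\le e'$ and $0\le j\le J'$. Let $\mB(e',J')$ consist of those of them with $j=0$ or $\min(i,l)\le1$. Then
\[
|\mB(e',J')|\le\binom{e'+2}2+4e'J'.
\]

\begin{lemma}\label{lem:basis}
\leavevmode
\begin{enumerate}[(1)]
\item Each $u^iv^lW_j$ with $i+l\le e'$ and $j\le J'$ is an $\Fb[T]$-linear combination of $\mB(e',J')$.
\item Let $\Psi=\sum_{j\le m}c_jW_j$ be an $\Fb(T)$-linear combination of $\mB(e',J')$, with terms grouped by $j$. If $m\ge1$ and $c_m\ne0$, then some linear factor $\lambda$ of $D$ does not divide $c_m$, and $\ord_\lambda\Psi=-m$.
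\end{enumerate}
In particular, $\mB(e',J')$ is a basis of $\mU(e',J')$.
\end{lemma}

\begin{proof}
(1) Let $j\ge1$, and differentiate $D\,\partial(D^\sigma)=\sigma(\partial D)D^\sigma$ a total of $j-1$ times. This expresses $DW_j$ as an $\Fb$-linear combination of the $(\partial^iD)W_{j-i}$ with $1\le i\le j$. The polynomials $D-u^2v^2$ and $\partial^iD$ have total degree at most $3$ in $u,v$. So a term divisible by $u^2v^2W_j$ can be replaced by terms of smaller degree in $u,v$, without increasing $j$. Induction on this degree proves (1).

(2) A nonzero multiple of $D$ contains a monomial divisible by $u^2v^2$, and $c_m$ contains none. So some $\lambda$ does not divide $c_m$. The terms with $j<m$ have poles of order less than $m$ along $\lambda$.
\end{proof}

\subsection{A relation of low degree}

\begin{lemma}\label{lem:relation}
Some nontrivial linear combination of $\mB(2e,2J)$, with coefficients in $\Fb[T]$ of degree less than $272J$, vanishes on $B^2$.
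\end{lemma}

\begin{proof}
Fix $a\in A$ and $(u,v)\in B^2$. By hypothesis $D(a)^\tau=1$, so $D(a)^\sigma=D(a)\equiv D^p$ modulo $(T-a)^p$. Expand $D(a)^\sigma$ by Taylor's formula about $T$, and divide by $D^\sigma$, which is a unit at $a$. We obtain
\begin{equation}\label{eq:taylor}
D^\tau\equiv\sum_{j=0}^J\frac{(a-T)^j}{j!}W_j\pmod{(T-a)^{J+1}}.
\end{equation}

Let $S=\binom{e+2}2$. Form the matrix whose rows are indexed by $B^2$ and whose columns are the elements of $\mB(e,J)$ together with the $S$ functions $u^iv^lD^\tau$, $i+l\le e$. Multiply each row by $D^J$, so that all entries are polynomials in $T$. A minor that uses all the columns has degree at most $4J(2S+4eJ)+4\tau S$. By \eqref{eq:taylor} and Lemma \ref{lem:basis}(1), it is divisible by $(T-a)^{JS}$ for every $a\in A$. If it were nonzero, we would have
\[
n\le8+\frac{32J}e+\frac{2p}J\le8+\frac n2,
\]
which is false. So the columns are dependent over $\Fb(T)$.

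This gives $\Psi_0=\Psi_1+QD^\tau$ vanishing on $B^2$, where $\Psi_1\in\mU(e,J)$, the polynomial $Q\in\Fb(T)[u,v]$ has degree at most $e$, and $\Psi_1,Q$ are not both zero. A nonzero polynomial of degree less than $n$ cannot vanish on $B^2$, so $\Psi_1\ne0$. Either $\Psi_1$ is a polynomial in $u,v$ of degree at most $e$, or Lemma \ref{lem:basis}(2) applies. In both cases some linear factor $\lambda$ of $D$ has $-J\le\ord_\lambda\Psi_1\le e$. Since $\tau>e$, the function $\Psi_0$ has the same order along $\lambda$. By symmetry, assume that $\lambda$ does not involve $u$.

Consider the $eJ$ functions $u^s\nabla^i\Psi_0$ with $0\le s<e$ and $0\le i<J$. They all vanish on $B^2$. They are independent over $\Fb(T)$, because the $\nabla^i\Psi_0$ have distinct orders along $\lambda$ by \eqref{eq:ord}, while nonzero elements of $\Fb(T)[u]$ have order zero. Each lies in the sum of $\mU(2e,2J)$ and the span of the $u^iv^lD^\tau$ with $i+l\le2e$. The latter space has dimension at most $6e^2\le eJ/2$. Hence the elements of $\mU(2e,2J)$ that vanish on $B^2$ form a space of dimension at least $eJ/2$.

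Let $N=|\mB(2e,2J)|\le17eJ$. The matrix of values of $\mB(2e,2J)$ on $B^2$ has rank $\rho\le N-eJ/2$. Choose $\rho$ rows that span its row space, and multiply them by $D^{2J}$, so that their entries are polynomials of degree at most $8J$. A vector of polynomials of degree less than $272J$ has $272JN$ coefficients. It is annihilated by these rows if they satisfy $280J\rho$ homogeneous linear equations over $\Fb$. Since $272(N-\rho)\ge136eJ>8\rho$, there is a nonzero solution.
\end{proof}

Write this relation as $\Psi=\sum_{j\le m}c_jW_j$, with $c_j\in\Fb[T,u,v]$, $c_m\ne0$ and $m\le2J$. We have $m\ge1$ because $2e<n$. By Lemma \ref{lem:basis}(2) and symmetry, we may assume that $T+v-\beta$ does not divide $c_m$, for some root $\beta$ of $R$. Thus
\[
G(T,u)=c_m(T,u,\beta-T)\ne0,\qquad\deg_uG\le2e,\qquad\deg_TG\le274J.
\]

\subsection{Vanishing of the leading coefficient}
The second claim in the next proof replaces the explicit computation in \cite[Section 4.2]{cochrane}, from which the idea of interpolating in an exponent is taken.

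\begin{lemma}\label{lem:local}
For every $u_0\in B$, the polynomial $G(T,u_0)$ is divisible by $(T+u_0-\beta)^M$.
\end{lemma}

\begin{proof}
Set $u=u_0$, and use $U=T+u_0-\beta$ and $V=T+v-\beta$ as coordinates, so that $\partial=\partial_U+\partial_V$. Write $R(\beta+X)=X(X+\gamma)$, where $\gamma\ne0$, and put $\phi(X)=X^\sigma(X+\gamma)^\sigma$. Then
\begin{equation}\label{eq:theta}
\Theta:=D^\sigma\Psi=\sum_{j\le m}c_j\sum_{i\le j}\binom ji\phi^{(j-i)}(U)\,\phi^{(i)}(V)
\end{equation}
is a polynomial in $U,V$, and each $c_j$ has degree at most $2e$ in $V$.

\medskip
\underline{Claim 1}: $U^{\sigma-m+2M}$ divides $\Theta$.

The term with index $i$ in \eqref{eq:theta} is divisible by $U^{\sigma-m+i}$. For $i<2M$, the derivative $\phi^{(i)}(V)$ is $(V(V+\gamma))^{\sigma-2M}$ times a polynomial of degree at most $4M$. Hence
\[
U^{m-\sigma}\Theta\equiv(V(V+\gamma))^{\sigma-2M}\Lambda(U,V)\pmod{U^{2M}},\qquad\deg_V\Lambda\le2e+4M<n-2.
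\]
For $v_0\in B$, the substitution $V=U+v_0-u_0$ kills $\Theta$. For all but two values of $v_0$, it makes $V(V+\gamma)$ a unit in $\Fb[U]/(U^{2M})$. So $\Lambda$, as a polynomial in $V$ over this ring, has $n-2$ roots whose differences are units. It is therefore zero modulo $U^{2M}$.

\medskip
\underline{Claim 2}: every monomial of $\Theta$ has total degree at least $2\sigma-m+M$.

The polynomial $\Theta$ is a linear combination of expressions
\begin{equation}\label{eq:term}
U^{a_1}V^{b_1}\partial^j\big(U^{\sigma+a_2}V^{\sigma+b_2}\big),\qquad a_1,a_2,b_1,b_2\ge0,\quad0\le j\le m.
\end{equation}
Such an expression is homogeneous of degree $2\sigma-m+s$, where $s=a_1+a_2+b_1+b_2+m-j\ge0$. Fix $s<M$. The monomials that can occur are $U^xV^y$ with $x+y=2\sigma-m+s$ and $\sigma-m\le x\le\sigma+s$. The coefficient of $U^xV^y$ in \eqref{eq:term} is
\[
\frac{j!\,(\sigma+a_2)!\,(\sigma+b_2)!}{(\sigma+a_1+a_2-x)!\,(\sigma+b_1+b_2-y)!\,(x-a_1)!\,(y-b_1)!},
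\]
read as zero if an argument is negative. Multiply it by $x!\,y!\,(\sigma+s-x)!\,(\sigma+s-y)!$, which is nonzero modulo $p$ and is the same for all expressions with this value of $s$. Throughout the range of $x$, the product is a constant times
\[
(x)_{a_1}(y)_{b_1}(\sigma+s-x)_{s-a_1-a_2}(\sigma+s-y)_{s-b_1-b_2}.
\]
This is a polynomial in $x$ of degree at most $2s$. So the coefficient of $U^xV^y$ in $\Theta$, after the same normalization, is also a polynomial in $x$ of degree at most $2s<2M$. By Claim 1, it vanishes at the first $2M$ integers of the range, or at all of them if there are fewer. In either case it vanishes on the whole range, and the claim follows.

\medskip
Finally, only the term $i=j=m$ of \eqref{eq:theta} contributes to the coefficient of $V^{\sigma-m}$. That coefficient is $(\sigma)_m\gamma^\sigma\phi(U)G(T,u_0)$, and by Claim 2 it is divisible by $U^{\sigma+M}$. Since $(\sigma)_m\gamma^\sigma\ne0$ and $\phi$ has order exactly $\sigma$ at zero, $U^M$ divides $G(T,u_0)$.
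\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:quadratic}]
As in \cite{cochrane}, we finish with the Wronskian argument of Guruswami and Kopparty \cite{gk}. The coefficients of the powers of $u$ in $G$ span a nonzero subspace of $\Fb[T]$ of dimension at most $2e+1$. Choose a basis with distinct degrees. These degrees are at most $274J<p$, so the Wronskian of the basis is nonzero: its leading coefficient is a nonzero multiple of the Vandermonde determinant of the degrees. Its degree is at most $274J(2e+1)$.

For at least $n-2e$ elements $u_0\in B$, the polynomial $G(T,u_0)$ is a nonzero member of the subspace. Extending it to a basis and using Lemma \ref{lem:local}, we see that the Wronskian vanishes to order at least $M-2e$ at $T=\beta-u_0$. Therefore
\[
(n-2e)(M-2e)\le274J(2e+1).
\]
As $p\to\infty$, the left side is asymptotic to $n^2/5$ and the right side to $548\cdot8192\,p^2/n^3$. So $n^5\le3\cdot10^7p^2$ for large $p$, contrary to $n^5\ge40^5p^2>10^8p^2$.
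\end{proof}

\end{document}
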